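\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\Tree}{\mathbb T}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The multi-state hard core model on a tree]
{A short proof of the phase transition in the multi-state hard core model
on a regular tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the multi-state hard core model with capacity $C$ and activity $\la$, the
vertices of a graph carry spins from $\{0,\dots,C\}$, adjacent spins sum to at
most $C$, and spin $i$ has weight $\la^i$. Galvin, Martinelli, Ramanan and
Tetali studied the location and the order of its phase transition on the
$b$-ary tree.

We give a short, self-contained proof of their main results, with one constant
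corrected. For large $b$, uniqueness gives way to phase coexistence around
$\la=(e/b)^{2/(C+1)}$ if $C$ is odd, and around
$\la=\bigl(2\log b/((C+2)b)\bigr)^{2/(C+2)}$ if $C$ is even. The factor $2$ in
front of $\log b$ is missing from the original statement. For even $C$ the
transition is first-order. For $C=2$ this is so for every $b\ge2$, and
uniqueness persists beyond the critical point of the $C=1$ model. The proof
uses no couplings. For large $b$, uniqueness and the first-order jump both come
from one inequality, obtained by looking at the coordinate in which the two
extreme phases differ most.
\end{abstract}

\maketitle

\noindent{\bf Keywords}. Gibbs measures, hard core model, phase transition,
tree recursion, loss networks

\medskip

\noindent{\bf AMS Classification}. Primary: 82B20, 82B26; secondary: 60K35.

\section{Introduction}

\subsection{The Multi-State Hard Core Model}

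Fix an integer $C\ge1$ and an activity $\la>0$. A configuration on a graph
$G=(V,E)$ is a map $\sigma:V\to\{0,\dots,C\}$ with $\sigma_u+\sigma_v\le C$
for all $uv\in E$. When $G$ is finite, the {\em multi-state hard core model}
gives $\sigma$ probability proportional to $\la^{\sum_v\sigma_v}$. The case
$C=1$ is the usual hard core model on independent sets.

Mazel and Suhov \cite{MS} considered this model on $\mathbb Z^d$. On trees it
was proposed by Ramanan, Sengupta, Ziedins and Mitra \cite{RSZM} as a
description of multicasting: $\sigma_v$ counts the calls in progress at $v$,
and each of them occupies one of the $C$ circuits on every edge at $v$. Our
graph throughout is the infinite rooted tree $\Tree^b$ in which every vertex
has $b\ge2$ children.

\subsection{Gibbs Measures and Phase Transitions}

On $\Tree^b$ the model may have more than one Gibbs measure, in which case one
speaks of {\em phase coexistence}. Following \cite{GMRT}, we measure
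coexistence by the total variation distance $\delta_\la$ between the laws of
the root spin under the empty and the full boundary conditions, in the limit
of large depth. A transition is {\em first-order} if $\delta_\la$ is
discontinuous there, and {\em second-order} otherwise.

For $C=1$ there is a second-order transition at
$\la_{cr}(1)=b^b/(b-1)^{b+1}$; see \cite{Kelly,Z83}. The computations in
\cite{RSZM} indicated that in general the order depends on the parity of $C$.
Galvin, Martinelli, Ramanan and Tetali \cite{GMRT} gave a rigorous analysis
for $C=2$ and for large $b$, and theirs is the only earlier proof of the
results below that we know. They bound the tree recursion by one-dimensional
$S$-shaped maps and study the fixed points of those maps. For uniqueness at
large $b$ they add a path coupling, in which a disagreement travels toward the
root as an inhomogeneous Markov chain on pairs of spins, and visits to a set of
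bad pairs have to be controlled.

Among related works, \cite{LRZ} treats a loss network with controls, and
\cite{GR} proves uniqueness for a continuous version of the model by studying
the limits of its recursion along even and odd depths. A first-order
transition for the $C=1$ model on biregular trees is established in
\cite{DST}.

\subsection{Main Results and Outline}

Put $k=\lfloor C/2\rfloor+1$ and
\begin{equation}\label{Lambda}
\Lambda=\frac eb\quad\text{for odd $C$},\qquad\qquad
\Lambda=\frac{\log b}{kb}=\frac{2}{C+2}\,\frac{\log b}{b}
\quad\text{for even $C$}.
\end{equation}
We prove the following, where $\eps\in(0,1)$ is arbitrary.
\begin{enumerate}
\item For $C=2$ and every $b\ge2$, the Gibbs measure is unique whenever
$\la^2/(1+\la)\le\la_{cr}(1)$, and coexistence forces
$\delta_\la>1/(b(b+1))$ (Theorem \ref{two}).
\item For every $C$ and all large $b$, the Gibbs measure is unique when
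$\la^k\le(1-\eps)\Lambda$, and there is coexistence when
$\la^k\ge(1+\eps)\Lambda$ (Theorem \ref{main}(1),(2)).
\item For even $C$ and all large $b$, coexistence forces
$\delta_\la\ge(1-\eps)\Lambda$, so the transition is first-order (Theorem
\ref{main}(3)).
\end{enumerate}
These statements correspond to Corollary 3.2, Theorems 3.3, 4.1 and 4.5, and
Section 4.3 of \cite{GMRT} (we quote from the arXiv version). They contain the
conclusions about the model drawn there, with one necessary exception.
Theorem 4.5 of \cite{GMRT} asserts, for even $C$, coexistence at
$\la^k=\gamma(\log b)/b$ for all $\gamma>1/(C+2)$. {\em This is false for
$1/(C+2)<\gamma<2/(C+2)$}, by item (2); the correct constant is $2/(C+2)$.
We locate the slip at the end of Section \ref{sec-large}. As in \cite{GMRT},
we do not show that there is only one transition point, nor that the
transition is second-order for odd $C$.

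In Section \ref{sec-gibbs} we write the recursion in coordinates that make it
visibly order-reversing. Everything then reduces to comparing two vectors
$x\ge y$ which the recursion exchanges. That reduction goes back to Zachary
\cite{Z83,Z85}, and we include a proof. Section \ref{sec-two} treats $C=2$; it
keeps the comparison with the two-step hard core map from \cite{GMRT}, and
finishes by convexity. Section \ref{sec-large} treats large $b$. Its
coexistence argument is a compressed form of the two-state comparison in
\cite{GMRT}. The main new step is Proposition \ref{dich}, which replaces the
coupling argument and the separate first-order argument. It examines the index
that maximizes $(x_i-y_i)/\sqrt{x_i}$. Square-root weights of this kind are
familiar from correlation decay proofs for two-spin systems, such as
\cite{LLY}.

\section{Gibbs Measures and Recursions}\label{sec-gibbs}

\subsection{Gibbs Measures on Trees}

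Let $T_n$ consist of the vertices at depth at most $n$. Given spins $\tau$ at
depth $n+1$, let $\mu_n^\tau$ be the model on $T_n$, restricted to the
configurations compatible with $\tau$. The empty and full boundary conditions
are $\tau\equiv0$ and $\tau\equiv C$. A {\em Gibbs measure} is a law on
configurations of $\Tree^b$ under which, for each $n$, the spins in $T_n$ have
conditional law $\mu_n^\tau$ given the spins $\tau$ outside $T_n$. Weak limits
of measures $\mu_n^\tau$ as $n\to\infty$ are Gibbs measures
\cite[Chapter 4]{Georgii}.

For $v\in T_n$, let $\pi^v$ be the law of $\sigma_v$ in the model on $v$ and
its descendants in $T_n$, with boundary condition $\tau$. Write
$\Pi^v(i)=\pi^v(0)+\dots+\pi^v(i)$. Spin $0$ is always allowed, so
$\pi^v(0)>0$. If $v$ is not a leaf of $T_n$, then summing over the subtrees
of its children $w$ gives the usual recursion
\begin{equation}\label{rec-law}
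\pi^v(i)\ \propto\ \la^i\prod_w\Pi^w(C-i).
\end{equation}
In the same way, for $m<n$ the probability under $\mu_n^\tau$ of a
configuration $\sigma$ on $T_m$ is proportional to
\begin{equation}\label{marg}
\la^{\sum_{v\in T_m}\sigma_v}
\prod_{w\text{ at depth }m+1}\Pi^w\bigl(C-\sigma_{\text{parent of }w}\bigr).
\end{equation}

\subsection{Recursions}

We encode a law $\pi$ with $\pi(0)>0$ and distribution function $\Pi$ by the
vector $z\in[0,\infty)^C$ with coordinates $z_i=\pi(i)/\Pi(i-1)$. Then
$\Pi(i)/\Pi(i-1)=1+z_i$, so
\begin{equation}\label{cdf}
\Pi(i)=\prod_{h>i}(1+z_h)^{-1}.
\end{equation}
Dividing \eqref{rec-law} at $i$ by \eqref{rec-law} at $i-1$, we obtain
\begin{equation}\label{rec}
z^v_i=\la\,\frac{z^v_{i-1}}{1+z^v_{i-1}}\,\prod_w\frac1{1+z^w_{C+1-i}},
\qquad 1\le i\le C,
\end{equation}
where the first fraction is $\pi^v(i-1)/\Pi^v(i-1)$, and is read as $1$ when
$i=1$. By induction on $i$, the vector $z^v$ lies in $(0,\la]^C$ and is a
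continuous, coordinatewise non-increasing function of the vectors $z^w$.

Let $\Phi(z)$ be the value of $z^v$ when all $b$ children carry $z$. Put
$z^{(0)}=0$, which encodes a spin fixed at $0$, and
$z^{(n+1)}=\Phi(z^{(n)})$. Since $\Phi$ reverses order and $0$ is the least
vector,
\[
z^{(0)}\le z^{(2)}\le z^{(4)}\le\dots\le z^{(3)}\le z^{(1)}.
\]
Hence the limits $x=\lim z^{(2n+1)}$ and $y=\lim z^{(2n)}$ exist, have
positive coordinates, and satisfy
\[
x\ge y,\qquad x=\Phi(y),\qquad y=\Phi(x).
\]
Let $p,q$ be the laws encoded by $x,y$, and $P,Q$ their distribution
functions.

\begin{lemma}\label{crit}
The Gibbs measure is unique if and only if $x=y$. Moreover
$\delta_\la=\|p-q\|_{TV}$.
\end{lemma}

\begin{proof}
Under the empty boundary condition, a vertex at depth $n-t$ carries
$z^{(t+1)}$. The full boundary condition forces zeros at depth $n$, so there
it carries $z^{(t)}$. By \eqref{marg}, $\mu_{2n}^0$ and $\mu_{2n}^C$ converge
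to Gibbs measures, whose root marginals are $p$ and $q$. This identifies
$\delta_\la$ and gives coexistence when $x\ne y$.

For arbitrary $\tau$, a vertex at depth $n-1$ carries a vector between
$z^{(0)}$ and $z^{(1)}$. By monotonicity, a vertex at depth $n-t$ carries a
vector between $z^{(t-1)}$ and $z^{(t)}$. If $x=y$, it follows from
\eqref{marg} that the marginal of $\mu_n^\tau$ on each $T_m$ converges,
uniformly in $\tau$, to a limit that does not depend on $\tau$. On $T_n$ every
Gibbs measure is an average of the $\mu_n^\tau$, so there is only one.
\end{proof}

\section{Analysis of the Recursion when $C=2$}\label{sec-two}

\begin{theorem}\label{two}
Let $C=2$ and $b\ge2$. There is coexistence for all large $\la$. At every
$\la$ with coexistence,
\[
\frac{\la^2}{1+\la}>\la_{cr}(1)
\qquad\text{and}\qquad
y_2<\frac1b<\frac1{b-1}<x_2.
\]
In particular, uniqueness holds on an interval $(0,\la']$ with
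$\la'>\la_{cr}(1)$, and coexistence implies
$\delta_\la\ge p(2)-q(2)>\frac1b-\frac1{b+1}$.
\end{theorem}

The numbers $x_2$ and $y_2$ are called $M$ and $m$ in
\cite[Theorem 3.3]{GMRT}.

\begin{proof}
Put $J(t)=\la(1+t)^{-b}$, so that
$\Phi(z)=\bigl(J(z_2),\frac{J(z_2)}{1+J(z_2)}J(z_1)\bigr)$. Put also
\[
D(t)=J(J(t))-t,\qquad g(t)=t(1+t)^{-b},\qquad t_*=\frac1{b-1},\qquad
\rho=\frac{\la}{\la_{cr}(1)}.
\]
The function $g$ increases on $[0,t_*]$ and decreases afterwards, and
$J(t_*)=\rho t_*$. Direct computation gives
\[
J(J(t))=t\,\frac{g(J(t))}{g(t)},\qquad
1+D'(t)=b^2\la^{1-1/b}g(J(t))^{1+1/b}.
\]
Bounding $g(J(t))$ by $g(t_*)$ in these two identities, we get
\begin{equation}\label{D}
D(t_*)\le0,\qquad D'\le\rho^{1-1/b}-1.
\end{equation}
Since $z_2^{(n+2)}\le J(J(z_2^{(n)}))$ and $J\circ J$ is increasing, the first
bound shows that $z_2^{(n)}\le t_*$ for all even $n$. So $y_2\le t_*$.

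Suppose $x\ne y$. As $x_1=J(y_2)$ and $y_1=J(x_2)$, both $x_1>y_1$ and
$x_2>y_2$. From $x_2(1+1/x_1)=J(y_1)=J(J(x_2))$ and its counterpart for $y$,
\[
D(x_2)=\frac{x_2}{x_1}=\frac{\la}{(1+x_1)(1+y_1)^b}
>\frac{\la}{(1+y_1)(1+x_1)^b}=\frac{y_2}{y_1}=D(y_2)>0.
\]
So $D'$ is positive somewhere, and $\rho>1$ by \eqref{D}. On $[0,t_*]$ we then
have $J>t_*$, so $g\circ J$ is increasing and $D$ is convex. Because $D(x_2)$
exceeds both $D(y_2)$ and $D(t_*)$, the point $x_2$ cannot lie in $[y_2,t_*]$.
Thus $x_2>t_*$. Now \eqref{D} gives
\[
x_2/\la\le x_2/x_1=D(x_2)<(\rho-1)x_2,
\]
which is the inequality $\la^2/(1+\la)>\la_{cr}(1)$.

Next, $t^2(1+t)^{-b-1}$ is largest at $t=2/(b-1)$, so
\[
g(y_2)=\frac{y_1}{1+y_1}\,g(x_1)\le\frac{x_1^2}{(1+x_1)^{b+1}}
\le\frac4{b+1}\Bigl(1-\frac1b\Bigr)^{b-1}g(1/b)<g(1/b).
\]
Together with $y_2\le t_*$ this gives $y_2<1/b$. The bound on $\delta_\la$
follows from $p(2)=x_2/(1+x_2)$ and $q(2)=y_2/(1+y_2)$.

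Finally, let $\la$ be large, let $n$ be odd, and suppose $z_2^{(n)}\ge\la/2$,
as is true for $n=1$. Then $z_1^{(n+1)}\le4/\la$ and
$z_1^{(n+2)}\ge J(t_*)\ge\la/4$, so
$z_2^{(n+2)}\ge\la(1+4/\la)^{-b-1}\ge\la/2$. Hence $x_2\ge\la/2>y_2$.
\end{proof}

\section{The Large $b$ Asymptotic Regime}\label{sec-large}

Recall $k=\lfloor C/2\rfloor+1$ and the definition \eqref{Lambda} of
$\Lambda$. We compare the two phases through the probability that the root
spin exceeds $C/2$, setting
\[
m_\la=Q(k-1)-P(k-1)\le\delta_\la.
\]

\begin{theorem}\label{main}
Fix $C\ge1$ and $\eps\in(0,1)$. The following hold for all sufficiently large
$b$.
\begin{enumerate}
\item If $\la^k\ge(1+\eps)\Lambda$, there is phase coexistence.
\item If $\la^k\le(1-\eps)\Lambda$, the Gibbs measure is unique.
\item If $C$ is even, then $m_\la\ge(1-\eps)\Lambda$ at every $\la$ with phase
coexistence.
\end{enumerate}
\end{theorem}

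\subsection{Phase coexistence}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Put $l=C+1-k\le k$ and $S=1+\la+\dots+\la^{k-1}$. If $z$ encodes $\pi$, let
$O_j(z)=1/\Pi(j-1)-1$ be the odds of a spin at least $j$. The law encoded by
$\Phi(z)$ has weights $\la^i\Pi(C-i)^b$. These are at most $\la^i$, and the
weight of $0$ is $1$. Therefore
\[
O_k(\Phi(z))\ge\frac{\la^k/S}{(1+O_l(z))^b},\qquad
O_l(\Phi(z))\le\frac{\la^lS}{(1+O_k(z))^b}.
\]
For $\theta>0$ put $s=e^{-\theta}\la^k/S$ and $f=b\la^lS(1+s)^{-b}$, and
suppose that
\begin{equation}\label{test}
f\le\theta<bs.
\end{equation}
Then $O_l(z)\le\theta/b$ implies $O_k(\Phi(z))\ge s$, which in turn implies
$O_l(\Phi(\Phi(z)))\le\theta/b$. Starting from $z=0$, we get
\begin{equation}\label{sep}
O_k(y)\le O_l(y)\le\theta/b<s\le O_k(x),
\end{equation}
so $x\ne y$.

It remains to verify \eqref{test}. Differentiating in $\la$ and using
$\la S'/S\le k-1$, we find $\la s'/s\ge1$ and $\la f'/f\le C-bs/(1+s)$. Thus
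$s$ is increasing and, for $b>2C$, $f$ is decreasing wherever $bs\ge2C$. So
once \eqref{test} holds at an activity with $bs\ge2C$, it holds at all larger
activities.

If $C$ is odd, then $l=k$, and we take $\theta=1$. Uniformly for
$\gamma=b\la^k$ in the interval $[(1+\eps)e,\,2(C+1)e]$, as $b\to\infty$,
\[
bs\to\gamma/e>1,\qquad f\to\gamma e^{-\gamma/e}<1.
\]
For large $b$, \eqref{test} therefore holds on this interval, and $bs\ge2C$ at
its right end.

If $C$ is even, then $l=k-1$, and we define $\theta$ by
$e^{-\theta}(1+\eps)=1+\eps/2$. At $\la^k=(1+\eps)\Lambda$,
\[
bs\sim(1+\eps/2)\frac{\log b}{k}\to\infty,\qquad
f=b^{1/k-(1+\eps/2)/k+o(1)}\to0,
\]
as required. For later use we note that \eqref{sep} and the monotonicity of
$s$ also give, for even $C$ and large $b$,
\begin{equation}\label{above}
m_\la\ge\frac s{1+s}-\frac\theta b\ge\Lambda
\qquad\text{whenever }\la^k\ge(1+\eps)\Lambda.\qedhere
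\end{equation}
\end{proof}

\subsection{Uniqueness and first-order phase transitions}

The other two parts of the theorem follow from a dichotomy for small
activities. In its statement and proof, $o(1)$ denotes a quantity that tends
to $0$ as $\la\to0$, uniformly in $b$ and $C$.

\begin{proposition}\label{dich}
If $\la$ is small and $x\ne y$, then at least one of the following holds:
\begin{enumerate}
\item[(a)] $C$ is odd and $b\la^k\ge(1-o(1))\,e$;
\item[(b)] $b\,m_\la\ge(1-o(1))\log(1/\la)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\la\le1/4$ and $c=1-\sqrt\la$, so that $1/2\le c\le1-\la$. By
\eqref{rec}, $x_1\le\la$ and $x_{h+1}\le\la x_h$. By \eqref{rec-law},
$p(i)=P(0)\la^iQ(C-i)^b$, and in particular $P(0)\ge1-\la\ge c$. Dividing by
$P(i-1)$ and using \eqref{cdf}, we have, whenever $i+j=C+1$,
\begin{equation}\label{prod}
x_i=\la^i\prod_{h<i}(1+x_h)^{-1}\prod_{h\ge j}(1+y_h)^{-b}.
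\end{equation}
The first product is $P(0)/P(i-1)\in[c,1]$. Since $e^{ct}\le1+t\le e^t$ on
$[0,\la]$ and $\sum_{h\ge j}y_h\le y_j/c$, it follows that
\begin{equation}\label{bounds}
c\la^ie^{-by_j/c}\le x_i\le\la^ie^{-cby_j}.
\end{equation}
All of this remains true with $x$ and $y$ exchanged.

\smallskip
\noindent{\em The extremal index.} Choose $i$ to maximize
$(x_i-y_i)/\sqrt{x_i}$, call the maximum $M>0$, and put $j=C+1-i$. Divide
\eqref{prod} by the corresponding formula for $y_i$. As $x\ge y$, the first
products contribute a factor at most $1$, so
\[
\log\frac{x_i}{y_i}\le b\sum_{h\ge j}(x_h-y_h)
\le bM\sum_{h\ge j}\sqrt{x_h}\le\frac{bM\sqrt{x_j}}c.
\]
In other words,
\begin{equation}\label{key}
c\log\frac{x_i}{y_i}\le b\,(x_i-y_i)\sqrt{x_j/x_i}.
\end{equation}

\smallskip
\noindent{\em The case $i=j$.} Here $C$ is odd and $i=k$. With
$t=\log(x_k/y_k)>0$, inequality \eqref{key} says that
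$bx_k\ge ct/(1-e^{-t})$, or equivalently that $by_k\ge ct/(e^t-1)$. By
\eqref{bounds},
\[
b\la^k\ge bx_k\,e^{cby_k}\ge c\,e^{c^2\varphi(t)},\qquad\text{where}\quad
\varphi(t)=\log\frac t{1-e^{-t}}+\frac t{e^t-1};
\]
we used that the logarithm in $\varphi$ is positive. Now $\varphi(0+)=1$ and
$\varphi'(t)=1/t-t/(2\sinh(t/2))^2\ge0$, so $\varphi\ge1$. (This is the
classical inequality between the logarithmic and identric means \cite{St}.)
Hence $b\la^k\ge ce^{c^2}$, which is (a).

\smallskip
\noindent{\em The case $i\ne j$.} Since $\log(x_i/y_i)\ge(x_i-y_i)/x_i$,
inequality \eqref{key} implies $b^2x_ix_j\ge c^2$. We use nothing else about
$i$ and $j$, so by symmetry we may assume $i>j$, and then $i\ge k$. Put
$X=bx_i$, $Y=by_j$ and $U=b\la^j$. From $x_j\le\la^j$ and \eqref{bounds},
\[
XU\ge c^2,\qquad X\le\la Ue^{-cY},\qquad Y\ge cUe^{-X/c}.
\]
The first two inequalities give $e^{cY}\le\la U^2/c^2\le U^2$. Thus
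$U\ge c/\sqrt\la\to\infty$ and $Y\le4\log U$. The third then gives
\[
X\ge c\log\frac U{8\log U}=(1-o(1))\log U.
\]
In particular $X\ge1$ for small $\la$, so the second inequality yields
$U\ge1/\la$. On the other hand $by_i\le\la Y\le4\la\log U$. Therefore
\[
b(x_i-y_i)\ge(1-o(1))\log U\ge(1-o(1))\log(1/\la).
\]
This implies (b), because by \eqref{cdf} and $i\ge k$,
\[
m_\la=Q(k-1)\Bigl(1-\prod_{h\ge k}\frac{1+y_h}{1+x_h}\Bigr)
\ge Q(0)\,\frac{x_i-y_i}{1+x_i}\ge c^2(x_i-y_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2),(3)]
Suppose there is coexistence at an activity with $\la^k\le2\Lambda$. As
$b\to\infty$, uniformly over such activities, $\la\to0$ and
$\log(1/\la)\ge(1-o(1))(\log b)/k$. Apply Proposition \ref{dich}. In case (a),
$\la^k\ge(1-o(1))\Lambda$. In case (b),
\[
\frac{\la^k}{1-\la}\ge\sum_{h\ge k}x_h\ge1-P(k-1)\ge m_\la
\ge(1-o(1))\frac{\log b}{kb}\ge(1-o(1))\Lambda.
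\]
In both cases $\la^k>(1-\eps)\Lambda$ for large $b$, which proves (2). For even
$C$ only case (b) is possible, and the same display proves (3) when
$\la^k\le2\Lambda$. Larger activities are covered by \eqref{above}.
\end{proof}

\subsection{The constant for even $C$}

At $\la^k=\gamma(\log b)/b$ one has $b\la^{C/2}=b^{2/(C+2)+o(1)}$. In the
proof of \cite[Theorem 4.5]{GMRT} this quantity is evaluated with the exponent
$1/(C+2)$, which accounts for the discrepancy.

For $C=2$ the correction can be checked independently of Proposition
\ref{dich}. Let $\la^2=\gamma(\log b)/b$ with $\gamma<1/2$ and $b$ large. Since
$x_2\le\la^2$, we have $by_1\ge b\la e^{-b\la^2}\ge b^{1/2-\gamma}$. Hence
$x_2\le\la^2(1+y_1)^{-b}=o(1/b)$, and Theorem \ref{two} shows that the Gibbs
measure is unique. The original statement would give coexistence for every
$\gamma>1/4$.

\begin{thebibliography}{99}

\bibitem{DST} E. Davies, J. S. Sandhu and B. Tan,
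{\em First-order phase transitions in the hard-core model},
arXiv:2608.00449 (2026).

\bibitem{GMRT} D. Galvin, F. Martinelli, K. Ramanan and P. Tetali,
{\em The multistate hard core model on a regular tree},
SIAM J. Discrete Math. 25 (2011), 894--915; arXiv:1007.4806.

\bibitem{GR} D. Gamarnik and K. Ramanan,
{\em Uniqueness of Gibbs measures for continuous hardcore models},
Ann. Probab. 47 (2019); arXiv:1708.04263.

\bibitem{Georgii} H.-O. Georgii,
{\em Gibbs Measures and Phase Transitions}, de Gruyter, Berlin, 1988.

\bibitem{Kelly} F. P. Kelly, {\em Loss networks},
Ann. Appl. Probab. 1 (1991), 319--378.

\bibitem{LLY} L. Li, P. Lu and Y. Yin,
{\em Correlation decay up to uniqueness in spin systems},
Proc. 24th ACM-SIAM Symposium on Discrete Algorithms (2013), 67--84.

\bibitem{LRZ} B. Luen, K. Ramanan and I. Ziedins,
{\em Nonmonotonicity of phase transitions in a loss network with controls},
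Ann. Appl. Probab. 16 (2006), 1528--1562.

\bibitem{MS} A. E. Mazel and Yu. M. Suhov,
{\em Random surfaces with two-sided constraints: an application of the theory
of dominant ground states}, J. Statist. Phys. 64 (1991), 111--134.

\bibitem{RSZM} K. Ramanan, A. Sengupta, I. Ziedins and P. Mitra,
{\em Markov random field models of multicasting in tree networks},
Adv. Appl. Probab. 34 (2002), 58--84.

\bibitem{St} K. B. Stolarsky,
{\em Generalizations of the logarithmic mean}, Math. Mag. 48 (1975), 87--92.

\bibitem{Z83} S. Zachary,
{\em Countable state space Markov random fields and Markov chains on trees},
Ann. Probab. 11 (1983), 894--903.

\bibitem{Z85} S. Zachary,
{\em Bounded, attractive and repulsive Markov specifications on trees and on
the one-dimensional lattice}, Stochastic Process. Appl. 20 (1985), 247--256.

\end{thebibliography}

\end{document}
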